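\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remarks}{Remarks}[section]
\newtheorem*{assumA}{Assumption A}
\newtheorem*{assumB}{Assumption B}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tn}[1]{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}

\begin{document}

\title[Nonlinear opinion dynamics on non-sparse networks]{Nonlinear opinion dynamics on non-sparse networks:\\ phases, mixing and lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 60J10, 05C80, 60F10, 91D30}
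\keywords{opinion dynamics, stochastic block model, mean-field approximation, mixing time, metastability, non-reversible Markov chains}

\begin{abstract}
We determine the long-time behavior of nonlinear opinion dynamics on a directed stochastic block model whose average degree tends to infinity, however slowly. Opinions take finitely many values, and the update probabilities are arbitrary positive smooth functions of a person's own opinion and of the opinion frequencies among their neighbors. No contraction, monotonicity or reversibility is required. We assume that the chain recurrent points of the mean-field map are hyperbolic equilibria. From every initial state, the joint law of all $n$ opinions is then close in total variation, after $O(\log n)$ steps and forever after, to a mixture of finitely many phases, one for each stable equilibrium. The mixing time is therefore $O(\log n)$ if there is one stable equilibrium and exponential if there are several. The lifetimes of the phases and their stationary weights have explicit exponential rates that do not depend on the edge density. The main tool is a gradient estimate for non-reversible dynamics that takes the place of a coupling.
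\end{abstract}

\maketitle

\section{Introduction}\label{S.Intro}

A theory of polarization has to explain why the same population, exposed to the same media, can settle into quite different states. It should also say how quickly a state is chosen, how long it lasts, and which state prevails in the end. These questions arise only in models with several equilibria, and they concern times that grow with the size of the population.

Andreou and Olvera-Cravioto \cite{AO} analyzed a linear opinion model with media signals on a directed stochastic block model. They proved that a mean-field approximation holds uniformly in time as soon as the average degree diverges, and that the limits in time and in network size can be exchanged. Their recursion is a contraction, so it has a single equilibrium and forgets its initial state geometrically fast on any graph. As they point out, nonlinear rules such as bounded confidence \cite{HK} lie outside their analysis.

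For a nonlinear rule the mean-field approximation is still easy to justify over bounded times, but it is too coarse to answer the questions above. If the average degree is $\theta_n$, its error is typically a negative power of $\theta_n$. For slowly growing degrees this is far larger than the fluctuations of order $n^{-1/2}$ that have to push the population off an unstable equilibrium. The approximation also says nothing about states that have almost the same opinion frequencies and differ in who holds which opinion. The network could in principle support many long-lived states of this kind.

We prove that it does not. When the recurrent behavior of the mean-field map consists of hyperbolic equilibria, the picture is as follows.
\begin{enumerate}
\item The process leaves the vicinity of an unstable equilibrium in $O(\log n)$ steps, even if the initial state is chosen with knowledge of the graph.
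\item Each stable equilibrium carries exactly one phase. Near that equilibrium, the law of the whole opinion vector approaches the phase in total variation in $O(\log n)$ steps.
\item If there are several phases, each lasts for an asymptotically exponentially distributed time of order $e^{n(V+o(1))}$. The constants $V$, and the exponents of the stationary weights of the phases, are computed from the mean-field model.
\end{enumerate}
All three statements hold whenever $\theta_n\to\infty$. The first two, which are the main contribution, also hold on sufficiently good expanders of bounded degree.

Section~\ref{S.Model} describes the model and Section~\ref{S.Results} states the theorems. Earlier work is discussed in Section~\ref{S.Lit}, and the proofs are in Section~\ref{S.Proofs}.

\section{The Model}\label{S.Model}

\subsection{The opinion process on a fixed graph}

The individuals are the vertices of a directed graph on $[n]=\{1,\dots,n\}$ without loops, and $u\to v$ means that $v$ listens to $u$. Vertex $v$ has a community label $J_v\in[K]$, which may also encode an internal belief or a preferred media outlet. Community $r$ has $n_r$ members. Write $d_v$ for the in-degree of $v$ and put
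\[
H_{vu}=1(u\to v)/d_v,
\]
with $H_{vu}=0$ if $d_v=0$.

Opinions lie in a finite set $S$, for instance a grid in $[-1,1]^\ell$, and $\Delta$ is the set of probability vectors on $S$. In the configuration $x\in S^n$, the \emph{view} of $v$ is the vector
\[
h_v(x)(s,a)=\sum_u H_{vu}\,1(J_u=s,\ x_u=a),\qquad (s,a)\in[K]\times S.
\]
It belongs to $\mathcal D=\{h\ge0:\sum_{s,a}h(s,a)\le1\}$. An \emph{update rule} is a family of maps $g_r:S\times\mathcal D\to\Delta$, $r\in[K]$. The opinion process $(X_t)_{t\ge0}$ is the Markov chain on $S^n$ with transition kernel
\[
P(x,\cdot)=\bigotimes_{v\in[n]} g_{J_v}\big(x_v,h_v(x)\big).
\]
We write $\PP_x$ for its law started from $x$, with the graph held fixed. The \emph{frequency vector} $m(x)\in\Delta^K$ is given by $m_r(x)(a)=n_r^{-1}\#\{v:J_v=r,\ x_v=a\}$. For $U\subset\Delta^K$ we write $x\in U$ to mean $m(x)\in U$.

\begin{assumA}
For each $r$ we have $n_r/n\to\pi_r>0$. The maps $g_r(a,\cdot)$ are twice continuously differentiable, and all their coordinates are at least some $\delta>0$.
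\end{assumA}

\begin{remarks}\label{R.Rules}
\begin{enumerate}
\item The lower bound $\delta$ expresses the influence of the media. Suppose $v$ copies a random in-neighbor with probability $c$, using its internal belief if it has none, adopts a media signal of full support with probability $d>0$, and otherwise keeps its opinion. Then Assumption~A holds, and the expected opinions obey the averaged linear recursion of \cite{AO} with equal edge weights.
\item Bounded confidence with a sharp threshold is allowed, since no regularity in the opinions themselves is needed. For example, let
\[
y(a,h)=\frac{a+\sum_{s,b}h(s,b)\,b\,1(|a-b|\le R)}{1+\sum_{s,b}h(s,b)\,1(|a-b|\le R)},
\]
and let $g_r(a,h)(b)$ be proportional to $\nu_r(b)e^{-\alpha|b-y(a,h)|^2}$, where $\nu_r>0$ is the media law of community $r$. This is a noisy Hegselmann--Krause rule. Rules that discount another community, or react against it, are allowed as well.
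\end{enumerate}
\end{remarks}

\subsection{The network}

As in \cite{AO}, our basic network is the directed stochastic block model (dSBM). The labels are given, and the edges $u\to v$, $u\ne v$, are present independently with probabilities $\kappa(J_u,J_v)\theta_n/n\le1$. We assume that $\kappa_r:=\sum_s\pi_s\kappa(s,r)>0$ for every $r$, and set
\[
M_{rs}=\frac{\pi_s\kappa(s,r)}{\kappa_r},\qquad \bar H_{vu}=\frac{M_{J_vJ_u}}{n_{J_u}}.
\]

The proofs use one deterministic property of the graph. When $\theta_n$ grows slowly, vertices of atypical degree can prevent $H-\bar H$ from being small in the usual operator norm, so the property allows a change of weights.

\begin{defin}\label{D.Uniform}
Let $0<\eta<1$, $\sigma_u=\sum_vH_{vu}^2$ and $\chi_u=(e^{\sigma_u/\eta}-1)^{1/2}$. The network is \emph{$\eta$-uniform} if there are weights $\omega_v\ge1$ such that, with
\[
\|z\|=\Big(n\sum_v\omega_v|z_v|^2\Big)^{1/2},
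\]
the following hold for all $z\in\R^n$:
\begin{align}
\sum_u\big(\omega_u(1+\chi_u^2)-1\big)&\le\eta^2n,\label{N1}\\
\|(H-\bar H)^\top z\|&\le\eta\|z\|,\label{N2}\\
\|\chi\cdot H^\top z\|&\le\eta\|z\|.\label{N3}
\end{align}
The dot in \eqref{N3} denotes the coordinatewise product.
\end{defin}

The property becomes stronger as $\eta$ decreases.

\begin{prop}\label{P.Network}
If $\theta_n\to\infty$, then for every $\eta\in(0,1)$ the dSBM is $\eta$-uniform with probability tending to one.
\end{prop}

There are also examples of bounded degree. Take $K=1$ and a graph, directed or not, in which all in-degrees and out-degrees equal $\theta\ge2\eta^{-3}$. If the second singular value of $H$ is at most $\eta$, the graph is $\eta$-uniform with $\omega\equiv1$.

\section{Main Results}\label{S.Results}

Replacing $H$ by $\bar H$ turns the view of a vertex in community $r$ into $\bar h_r(m(x))$, where $\bar h_r$ is the linear map $\bar h_r(\mu)(s,a)=M_{rs}\mu_s(a)$. This leads to the \emph{mean-field map} $F:\Delta^K\to\Delta^K$,
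\[
F(\mu)_r=\sum_{a\in S}\mu_r(a)\,g_r\big(a,\bar h_r(\mu)\big).
\]
Its derivative $DF(\mu)$ acts on $\mathcal T=\{z\in(\R^S)^K:\sum_az_r(a)=0\text{ for all }r\}$. An \emph{equilibrium} is a fixed point of $F$. It is \emph{hyperbolic} if $DF$ has no eigenvalue of modulus one there. A hyperbolic equilibrium is \emph{stable} if all eigenvalues have modulus less than one, and \emph{unstable} otherwise.

A \emph{$\gamma$-chain} is a sequence in $\Delta^K$ in which each term is within $\gamma$ of the image under $F$ of the preceding term. A point is \emph{chain recurrent} if, for every $\gamma>0$, some $\gamma$-chain with at least one step begins and ends at it.

\begin{assumB}
Every chain recurrent point of $F$ is a hyperbolic equilibrium.
\end{assumB}

Under this assumption there are finitely many equilibria. We denote the stable ones by $\mu^1,\dots,\mu^k$.

\begin{theorem}\label{T.Phases}
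Suppose Assumptions A and B hold. There are constants $\eta_0,c,C>0$ and disjoint neighborhoods $U_i$ of the points $\mu^i$ with the following property. For all large $n$ and every $\eta_0$-uniform network, there are probability measures $\Pi_1,\dots,\Pi_k$ on $S^n$ such that:
\begin{enumerate}
\item[(a)] For every $x\in S^n$ and every $t\ge0$ there is a probability vector $(w_1,\dots,w_k)$ with
\begin{equation}\label{E.Main}
\Big\|P^t(x,\cdot)-\sum_{i=1}^kw_i\Pi_i\Big\|_{\TV}\le Cn^2e^{-ct}+e^{-cn}.
\end{equation}
\item[(b)] If $x\in U_i$, the process stays in $U_i$ up to time $e^{cn}$ with probability at least $1-e^{-cn}$, and \eqref{E.Main} holds with $w_i=1$ for all $t\le e^{cn}$.
\end{enumerate}
In particular, the total variation mixing time is $O(\log n)$ if $k=1$, and at least $e^{cn}$ if $k\ge2$. For the dSBM with $\theta_n\to\infty$, these conclusions hold with probability tending to one.
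\end{theorem}

We call $\Pi_i$ the \emph{phase} of $\mu^i$. Theorem~\ref{T.Phases} is assembled from two local statements, which do not need Assumption~B.

\begin{theorem}\label{T.Local}
Suppose Assumption A holds, and let $\mu^*$ be a hyperbolic equilibrium. There are arbitrarily small neighborhoods $U$ of $\mu^*$, each with constants $\eta_0,c,C>0$, such that the following holds for all large $n$ on every $\eta_0$-uniform network.
\begin{enumerate}
\item[(a)] If $\mu^*$ is stable, then for all $x,x'\in U$ and $t\ge0$,
\[
P(x,U^c)\le e^{-cn},\qquad \|P^t(x,\cdot)-P^t(x',\cdot)\|_{\TV}\le Cne^{-ct}+e^{-cn}.
\]
\item[(b)] If $\mu^*$ is unstable, then for all $x$ and all $t\le n$,
\[
\PP_x(X_0,\dots,X_t\in U)\le C\sqrt n\,e^{-ct}.
\]
\end{enumerate}
\end{theorem}

The last theorem describes transitions between phases. For $\mu,\nu\in\Delta^K$ let
\[
I(\mu,\nu)=\min\sum_r\pi_r\sum_a\mu_r(a)\,\mathrm{KL}\Big(q_r(a,\cdot)\,\Big\|\,g_r\big(a,\bar h_r(\mu)\big)\Big),
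\]
where KL is relative entropy and the minimum is over stochastic matrices $q_r$ with $\mu_rq_r=\nu_r$. The function $I$ is finite and continuous, and it vanishes exactly when $\nu=F(\mu)$. Let $V(\mu,\nu)$ be the infimum, over finite paths from $\mu$ to $\nu$ with at least one step, of the sum of $I$ along the path. Put
\[
V_{ij}=V(\mu^i,\mu^j),\qquad V_i=\min_{j\ne i}V_{ij},\qquad W_i=\min_{\mathfrak t}\sum_{(j\to j')\in\mathfrak t}V_{jj'},
\]
where $\mathfrak t$ ranges over the spanning trees on $\{1,\dots,k\}$ directed towards $i$. Let $\Pi_\infty$ be the stationary law of the process, which is unique because $P$ is positive.

\begin{theorem}\label{T.Life}
Suppose Assumptions A and B hold and $k\ge2$. Along any sequence of $\eta_n$-uniform networks with $\eta_n\to0$, and hence in probability for the dSBM with $\theta_n\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] Start the process anywhere in $U_i$, and let $\tau_i$ be the hitting time of $\bigcup_{j\ne i}U_j$. There are numbers $T_n$ with $n^{-1}\log T_n\to V_i>0$ such that $\tau_i/T_n$ converges in law to a standard exponential variable.
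\item[(b)] For each $i$, $\ n^{-1}\log\Pi_\infty(U_i)\to-(W_i-\min_jW_j)$. If $W$ has a unique minimizer $i_*$, then $\|\Pi_\infty-\Pi_{i_*}\|_{\TV}\to0$, and $m\to\mu^{i_*}$ in probability under $\Pi_\infty$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item \emph{Exchange of limits.} Suppose $m(X_0)$ converges to a point in the basin of attraction of $\mu^i$, and $W$ has a unique minimizer. Letting $n\to\infty$ and then $t\to\infty$ gives the frequencies $\mu^i$, while the opposite order gives $\mu^{i_*}$. Thus the exchange of limits proved in \cite{AO} survives exactly when $i=i_*$. If one also averages over the dSBM, exchangeability within communities shows that finitely many given individuals have asymptotically independent stationary opinions, with laws given by $\mu^{i_*}$.

\item \emph{An example satisfying Assumption B.} Take $K=1$, $S\subset[-1,1]$, and the positive semidefinite confidence kernel $\mathsf k(b,b')=(1-|b-b'|/R)_+$. With probability $q\in(0,1]$ an individual reconsiders, and then chooses $b$ with probability proportional to $\nu(b)e^{\alpha(\mathsf kh)(b)}$, where $\nu>0$ and $\alpha>0$. Let
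\[
\mathcal F(\mu)=\mathrm{KL}(\mu\|\nu)-\tfrac\alpha2\langle\mu,\mathsf k\mu\rangle.
\]
Linearizing the second term at $\mu$ gives a strictly convex majorant of $\mathcal F$, and $F$ moves $\mu$ towards its minimizer. So $\mathcal F(F(\mu))<\mathcal F(\mu)$ unless $\mu$ is an equilibrium. The eigenvalues of $DF$ are real and nonnegative. By Sard's theorem applied to $\mu\mapsto\log\mu-\alpha\mathsf k\mu$ modulo constants, for almost every $\nu$ none of them equals one at an equilibrium. The equilibria are then hyperbolic and finite in number. Any other point $\mu$ is separated from $F(\mu)$ by a level of $\mathcal F$ containing no equilibrium, which fine chains cannot recross. Hence Assumption~B holds for every $\alpha$ and almost every media law.

\item \emph{Scope.} The theorems do not cover a continuum of opinions, noiseless rules, or rules that are discontinuous in the view, such as exact majority. If $F$ has cycles or chaotic attractors, only Theorem~\ref{T.Local} applies.
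\end{enumerate}
\end{remarks}

\section{Related Literature}\label{S.Lit}

The closest opinion models are the linear ones of \cite{AO} and of Fraiman, Lin and Olvera-Cravioto \cite{FLO2}. Their long-time results rest on contraction, as do those for the general recursions of \cite{FLO1} and the recent uniform-in-time estimates of Zhang and Mukherjee \cite{ZM}. Xing, Bizyaeva and Johansson \cite{XBJ} approximate the trajectories and equilibria of a nonlinear opinion model by a graphon limit. The difficulty of leaving an unstable state on a graph of small degree is familiar from noiseless majority dynamics, for which Goel and Sah \cite{GS} prove unanimity from a random start when the degree is at least a positive power of $n$.

For interacting diffusions on random graphs with diverging degrees, laws of large numbers and large deviation principles over bounded time intervals appear in \cite{OR,CDG}. Coppini \cite{Cop} follows the empirical measure of the Kuramoto model near its stable states for almost exponential times. These works compare the graph with the complete graph, as our Lemma~\ref{L.Step} does. Such a comparison controls frequencies up to $o(1)$, which is not enough for either part of Theorem~\ref{T.Local}. On the complete graph the frequencies form a Markov chain, and much more is known; see \cite{BBL} for rapid mixing, \cite{BGZ} for escape from saddles in the Potts model, and \cite{YS} for exponential time scales. Ramanan \cite{Ram} discusses long-time behavior on sparse graphs as an open direction.

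Mixing and metastability on random graphs have mostly been studied for reversible spin systems. Metastable times for the Ising model are estimated in \cite{dHJ,BMP,CHK}. Rapid mixing within a phase is proved for Ising dynamics on random regular graphs by Gheissari and Sinclair \cite{GhS}, and for Ising and Potts dynamics from biased initial states by Gheissari, Sly and Sohn \cite{GSS}. Those results concern single-site updates and reach degrees that ours do not. Eldan, Koehler and Zeitouni \cite{EKZ} give a spectral criterion for Ising models that exploits cancellation between interactions. Criteria of Dobrushin type \cite{Hay} do not depend on a Gibbs measure, but they ignore cancellation, so they can fail at a stable equilibrium. We know of no earlier version of Theorem~\ref{T.Phases} for general non-reversible, non-monotone rules on networks of slowly growing degree.

Several ideas in the proofs are classical. Commuting a gradient with the dynamics is the method of Bakry and \'Emery \cite{BE}. We locate the stable manifold of an unstable equilibrium by the Lyapunov--Perron method, and then show that noise expels the process from it, in the spirit of Pemantle \cite{Pem}. Splitting a random graph into a concentrated part and a sparse remainder goes back to \cite{FO,LLV}. Once Theorem~\ref{T.Phases} is available, Theorem~\ref{T.Life} follows the scheme of Freidlin and Wentzell \cite{FW}.

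\section{Proofs}\label{S.Proofs}

The central estimate is Lemma~\ref{L.Grad}. It splits the gradient of an observable into a collective part, which evolves under the mean-field Jacobian, and a remainder, which contracts. This gives mixing near a stable equilibrium. Near an unstable equilibrium we add a feedback term that makes it stable, apply the same estimate, and use the stabilized process to measure the distance to the stable manifold of the actual network, to precision $n^{-1/2}$.

Throughout, $n$ is large and $C,c$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on the rule, on $\pi$ and $\kappa$, and on the equilibrium under discussion. The constant in a term $e^{-cn}$ may also depend on the neighborhoods chosen.

\subsection{The block model is uniform}

We use the main theorem of Le, Levina and Vershynin \cite{LLV} in the following form. Let $\mathcal A$ be the adjacency matrix of an undirected graph on $N$ vertices with independent edges of probabilities $p_{ij}$, and let $d=N\max p_{ij}$. With probability at least $1-1/N$ the following holds. If the edges incident to any set of at most $10N/d$ vertices are deleted, leaving a graph with adjacency matrix $\mathcal A'$ and maximal degree $d'$, then $\mathcal A'-\E\mathcal A$ has Euclidean operator norm at most $C(\sqrt d+\sqrt{d'})$. The result applies to a directed graph through its bipartite graph of tails and heads.

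\begin{proof}[Proof of Proposition~\ref{P.Network}]
Write $\theta=\theta_n$. In this proof constants may depend on $\eta$, and statements about the graph hold with probability tending to one.

\emph{The weights.} Let $s_u=\sum_vH_{vu}\ge\sigma_u$ and $L=1+1/\eta$. Give the edge $u\to v$ the value $\gamma_{uv}=\theta^{1/2}e^{Ls_u}H_{vu}$, and give a directed walk the product of the values of its edges. Let $\omega_v$ be the supremum of the values of the walks ending at $v$, the empty walk having value $1$. Then
\begin{equation}\label{E.Weight}
\omega_ue^{Ls_u}H_{vu}\le\theta^{-1/2}\omega_v.
\end{equation}

Given the edge $u\to v$, we have $d_v\ge c\theta$ except with probability $e^{-c\theta}$. Hence $\E H_{vu}^p\le C\theta^{1-p}/n$ for $p=1$ and $p=30$. Consider a possible simple path or cycle $u_0,\dots,u_l$. Then $\sum_{i<l}s_{u_i}=\sum_v\xi_v$, where $\xi_v=\sum_{i<l}H_{vu_i}\in[0,1]$. The rows of $H$ are independent. For $v\in\{u_1,\dots,u_l\}$ use $e^{30L\xi_v}\le e^{30L}$, and for every other $v$ use
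\[
\E e^{30L\xi_v}\le1+e^{30L}\E\xi_v\le1+Cl/n.
\]
This gives
\[
\E\prod_{i<l}\gamma_{u_iu_{i+1}}^{30}\le(C\theta^{-14}/n)^l,
\]
and in the same way $\E e^{2Ls_u}\le C$. Summing over cycles shows that all cycles have value less than $1$. So each $\omega_v$ is finite and attained on a simple path. Summing over nonempty simple paths shows that the $30$th powers of their values add up to at most $n\theta^{-13}$.

Let $B$ consist of both endpoints of every simple path of value greater than $1$, together with all vertices whose in-degree or out-degree differs from its mean by more than $\theta^{2/3}$. By the preceding bound and Chernoff's inequality,
\[
|B|\le\sum_{v\in B}\omega_v^2\le4n\theta^{-13}.
\]
If $u\notin B$, then $\omega_u=1$ and $\gamma_{uv}\le1$ for all $v$. Therefore $\sigma_u\le s_ue^{-Ls_u}\theta^{-1/2}\le\theta^{-1/2}$, and $\chi_u=o(1)$ uniformly off $B$. Moreover
\[
\sum_{u\in B}\omega_u(1+\chi_u^2)\le\Big(\sum_{u\in B}\omega_u^2\Big)^{1/2}\Big(\sum_ue^{2Ls_u}\Big)^{1/2}=o(n).
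\]
This proves \eqref{N1}.

\emph{Edges touching $B$.} The squares of the total degrees add up to at most $n\theta^3$. By Cauchy--Schwarz, the edges touching $B$ span at most $n\theta^{-3}$ vertices. For $j\le n\theta^{-3}$, the probability that some $j$ vertices span more than $2j$ edges is at most
\[
\binom nj\binom{j^2}{2j}(C\theta/n)^{2j}\le(Cj\theta^2/n)^j\le(C/\theta)^j,
\]
and the sum over $j$ tends to zero. By Hall's theorem, each edge touching $B$ can therefore be assigned to one of its endpoints so that no vertex receives more than two edges.

Write $H=H^0+H^1+H^2$, where $H^1$ contains the edges assigned to their tails, $H^2$ those assigned to their heads, and $H^0$ those not touching $B$. By Cauchy--Schwarz,
\[
\Big(\sum_vH^1_{vu}z_v\Big)^2\le2\sum_vH_{vu}^2z_v^2,\qquad
\Big(\sum_vH^2_{vu}z_v\Big)^2\le s_u\sum_{v:\ u\to v\text{ assigned to }v}H_{vu}z_v^2,
\]
where on the right of the first inequality $H_{vu}^2$ is the square of $H_{vu}$. Multiply by $\omega_ue^{s_u/\eta}$, sum over $u$, and apply \eqref{E.Weight}. In the first case use $\sum_uH_{vu}\le1$. In the second use $s_u\le e^{s_u}$ and the fact that $v$ receives at most two edges. We obtain
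\begin{equation}\label{E.Bad}
\|e^{s/(2\eta)}\cdot(H^i)^\top z\|^2\le2\theta^{-1/2}\|z\|^2,\qquad i=1,2.
\end{equation}

\emph{The remaining edges.} For $v\notin B$ we have $d_v=(1+o(1))\kappa_{J_v}\theta$. Apply the theorem of \cite{LLV}, deleting the edges that touch $B$. It shows that $H^0-\bar H$ has Euclidean operator norm $o(1)$. The vector $(H^0)^\top z$ vanishes on $B$, and $(\bar H^\top z)_u^2\le Cn^{-1}\sum_vz_v^2$. Since $\omega=1$ off $B$ and $\sum_{u\in B}\omega_u=o(n)$, it follows that $\|(H^0-\bar H)^\top z\|=o(1)\|z\|$. With \eqref{E.Bad}, this gives \eqref{N2}. Finally, $\chi_u\le e^{s_u/(2\eta)}$ everywhere, $\chi_u=o(1)$ off $B$, and $H^0$ has bounded operator norm. So \eqref{N3} follows from \eqref{E.Bad} as well.
\end{proof}

\subsection{The gradient estimate}

From now on the network is $\eta$-uniform with $\eta$ small, and $n\ge\eta^{-2}$. Since $\omega_v\ge1$ and $\sum_v\omega_v\le2n$,
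\begin{equation}\label{E.Norms}
\sum_v|z_v|\le\|z\|,\qquad \sum_v|z_v|^2\le\frac{\|z\|^2}{n},\qquad \|z\|\le\sqrt2\,n\max_v|z_v|.
\end{equation}
Let $\bar P$ be the kernel obtained from $P$ by replacing $H$ with $\bar H$.

\begin{lemma}\label{L.Step}
For all $x,y\in S^n$,
\begin{equation}\label{E.Views}
\sum_v\omega_v\big|h_v(x)-\bar h_{J_v}(m(x))\big|^2\le C\eta^2n,
\end{equation}
and
\[
|Pm(x)-F(m(x))|\le C\eta,\qquad \big|\log P(x,y)-\log\bar P(x,y)\big|\le C\eta n.
\]
For each $\gamma>0$, if $\eta$ is small enough, then $\PP_x(|m(X_1)-F(m(x))|>\gamma)\le e^{-c(\gamma)n}$.
\end{lemma}

\begin{proof}
Each coordinate of $h_v(x)-\bar h_{J_v}(m(x))$ has the form $\xi_v=((H-\bar H)z)_v$ with $z\in\{0,1\}^n$, so $|\xi_v|\le1$. The dual of \eqref{N2} gives $\sum_v\xi_v^2/\omega_v\le\eta^2n$. Since $\omega_v-1/\omega_v\le2(\omega_v-1)$, inequality \eqref{E.Views} follows from \eqref{N1}. The next two bounds follow by Cauchy--Schwarz, because $g$ and $\log g$ are Lipschitz in the view. The last is Hoeffding's inequality.
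\end{proof}

Let $\mathcal Q$ be the space of real functions on $S$ modulo constants, normed by the oscillation $|G|=\max G-\min G$. Write $x^{u,a}$ for $x$ with its $u$th entry replaced by $a$. For $f:S^n\to\R$, let $\nabla_uf(x)\in\mathcal Q$ be the class of $a\mapsto f(x^{u,a})$. We use the norm $\|\cdot\|$ on $\mathcal Q^n$. By \eqref{E.Norms},
\begin{equation}\label{E.Crude}
\|\nabla f(x)\|\le3n\max|f|.
\end{equation}
If $X$ has the product law $\bigotimes_v(p_v+sz_v)$, where each $z_v$ has sum zero, then multilinearity and the Efron--Stein inequality give
\begin{equation}\label{E.Product}
\frac{d}{ds}\E f(X)=\sum_v\langle z_v,\E\nabla_vf(X)\rangle,\qquad
\operatorname{Var}f(X)\le\frac1n\E\|\nabla f(X)\|^2.
\end{equation}

The dual of $\mathcal T$ is $\mathcal Q^K$. For $\ell\in\mathcal Q^K$, the gradient of the linear observable $\langle m(x),\ell\rangle$ is
\[
\iota\ell:=(\ell_{J_v}/n_{J_v})_{v\in[n]},\qquad\text{and}\qquad \|\iota\ell\|\le C|\ell|.
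\]

We need the gradient estimate for slightly more general kernels, of the form
\begin{equation}\label{E.Feedback}
Q(x,\cdot)=\bigotimes_vp_v(x),\qquad p_v(x)=g_{J_v}(x_v,h_v(x))+\big(\beta+D(m(x)-\mu^*)\big)_{J_v}.
\end{equation}
Here $\mu^*\in\Delta^K$, $\beta\in\mathcal T$, and $D:\mathcal T\to\mathcal T$ is a fixed linear map, on which constants may depend.

\begin{lemma}\label{L.Grad}
Fix $x$, and suppose that all coordinates of all $p_v$ are at least $\delta/2$ at $x$ and at every $x^{u,a}$. Let $f:S^n\to\R$, let $X$ have law $Q(x,\cdot)$, and take any decomposition $\E\nabla f(X)=\iota\ell+R$. Then $\nabla Qf(x)=\iota\ell'+R'$, where
\begin{align*}
\big|\ell'-(DF(m(x))+D)^*\ell\big|&\le C\|R\|,\\
\|R'\|&\le(1-\delta)\|R\|+C\sqrt\eta\Big(|\ell|+\big(\E\|\nabla f(X)\|^2\big)^{1/2}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Put $G_v=\E\nabla_vf(X)$ and $b_v=(\E|\nabla_vf(X)|^2)^{1/2}$. Then $|G_v|\le b_v$ and $\|b\|^2=\E\|\nabla f(X)\|^2$. Put also
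\[
\tilde b_u=\sum_v(H_{vu}+1/n)b_v,\qquad \tilde\chi_u=\chi_u+n^{-1/2}.
\]
By \eqref{N2} and \eqref{E.Norms}, $\|\tilde b\|\le C\|b\|$. By \eqref{N3}, \eqref{N1} and \eqref{E.Norms}, $\|\chi\cdot\tilde b\|\le2\eta\|b\|$. Hence
\begin{equation}\label{E.Tilde}
\|\tilde\chi\cdot\tilde b\|\le C\eta\|b\|.
\end{equation}

\emph{Step 1: linearizing the effect of one opinion.} Fix $u$ and $a$, and let $z_v=p_v(x^{u,a})-p_v(x)$. For $v\ne u$ we have $|z_v|\le C(H_{vu}+1/n)$. For $s\in[0,1]$ let $p^s$ be the product law with factors $p_v(x)+sz_v$ for $v\ne u$, and factor $p_u(x)$ at $u$. Let $\hat p^s$ be the same law with factor $p_u(x^{u,a})$ at $u$. Thus $p^0=Q(x,\cdot)$ and $\hat p^1=Q(x^{u,a},\cdot)$.

The variance of $dp^s/dp^0$ under $p^0$ is at most
\[
\prod_{v\ne u}(1+C|z_v|^2)-1\le e^{C(\sigma_u+1/n)}-1\le C\tilde\chi_u^2,
\]
because $1/\eta$ exceeds the constant in the exponent. Also $d\hat p^s/dp^s\le2/\delta$. Writing $p(f)$ for the integral of $f$, Cauchy--Schwarz gives, for every $v$,
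\begin{equation}\label{E.Tilt}
|p^s(\nabla_vf)-G_v|\le C\tilde\chi_ub_v,\qquad
|p^s(\nabla_vf)|+|\hat p^s(\nabla_vf)|\le C(1+\tilde\chi_u)b_v.
\end{equation}
By \eqref{E.Product},
\[
\hat p^0(f)-p^0(f)=\langle z_u,G_u\rangle,\qquad
p^1(f)-p^0(f)=\sum_{v\ne u}\langle z_v,G_v\rangle+O(\tilde\chi_u\tilde b_u).
\]

It remains to bound the mixed difference $\hat p^1(f)-\hat p^0(f)-p^1(f)+p^0(f)$. It has the two expressions
\[
\langle z_u,p^1(\nabla_uf)-G_u\rangle
=\int_0^1\sum_{v\ne u}\big\langle z_v,\hat p^s(\nabla_vf)-p^s(\nabla_vf)\big\rangle\,ds.
\]
By \eqref{E.Tilt}, the first is $O(\tilde\chi_ub_u)$ and the second is $O((1+\tilde\chi_u)\tilde b_u)$. Use the first if $\tilde\chi_u\le\sqrt\eta$ and the second otherwise. Then
\begin{equation}\label{E.Linear}
Qf(x^{u,a})-Qf(x)=\sum_v\langle z_v,G_v\rangle+O\big(\sqrt\eta\,b_u+\eta^{-1/2}\tilde\chi_u\tilde b_u\big).
\end{equation}
By \eqref{E.Tilde}, the error, as a vector indexed by $u$, has norm at most $C\sqrt\eta\|b\|$.

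\emph{Step 2: replacing the network by its mean.} Write $h_v=h_v(x)$. The sum in \eqref{E.Linear} has three contributions, which we compute modulo constants in $a$.

The dependence of $p_u$ on the opinion of $u$ itself contributes $\Gamma_uG_u$, where $\Gamma_u$ is the stochastic matrix with rows $g_{J_u}(a,h_u)$, $a\in S$. Its entries are at least $\delta$, so it contracts the oscillation norm by a factor $1-\delta$.

The changes in the views contribute
\[
\sum_vH_{vu}\big\langle\partial_{(J_u,a)}g_{J_v}(x_v,h_v),G_v\big\rangle+O\Big(\sum_vH_{vu}^2b_v\Big).
\]
The remainder is $O(\sqrt{\sigma_u}\,\tilde b_u)=O(\tilde\chi_u\tilde b_u)$. In the main term we can replace $H$ by $\bar H$ at a cost of $C\eta\|b\|$ in norm, by applying \eqref{N2} once for each of the finitely many values of $(J_u,a)$.

The third contribution comes from $D$. Together with the modified second contribution it equals $\iota\,\mathcal LG$, where $\mathcal LG\in\mathcal Q^K$ is defined by
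\[
\langle y,\mathcal LG\rangle=\sum_v\big\langle\partial_hg_{J_v}(x_v,h_v)[\bar h_{J_v}(y)]+(Dy)_{J_v},\,G_v\big\rangle,\qquad y\in\mathcal T.
\]
Altogether,
\begin{equation}\label{E.Commute}
\big\|\nabla Qf(x)-(\Gamma_uG_u)_u-\iota\,\mathcal LG\big\|\le C\sqrt\eta\,\|b\|.
\end{equation}

\emph{Step 3: the collective part.} Substitute $G=\iota\ell+R$ in \eqref{E.Commute}. In the terms containing $\ell$, replace every $h_v$ by $\bar h_{J_v}(\mu)$, where $\mu=m(x)$. By \eqref{E.Views} this costs at most $C\eta|\ell|$ in norm. These terms then add up to $\iota(DF(\mu)+D)^*\ell$, because
\[
(DF(\mu)y)_r=\sum_ay_r(a)\,g_r(a,\bar h_r(\mu))+\sum_a\mu_r(a)\,\partial_hg_r(a,\bar h_r(\mu))[\bar h_r(y)].
\]
Set $\ell'=(DF(\mu)+D)^*\ell+\mathcal LR$, and let $R'$ be $(\Gamma_uR_u)_u$ plus all the errors. Since $|\mathcal LR|\le C\sum_v|R_v|\le C\|R\|$, the lemma follows.
\end{proof}

\subsection{Stable and stabilized equilibria}

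Let $\mu^*$ be a hyperbolic equilibrium and $A=DF(\mu^*)$. Decompose $\mathcal T=\mathcal T^+\oplus\mathcal T^-$ into the unstable and stable subspaces of $A$. Choose $\lambda>1$ and Euclidean norms on the two subspaces such that $|Az|\ge\lambda|z|$ on $\mathcal T^+$ and $|Az|\le|z|/\lambda$ on $\mathcal T^-$. Norm $\mathcal T$ by $|z|=\max(|z^+|,|z^-|)$, and give $\mathcal Q^K$ the dual norm.

Let $\epsilon>0$ be small, assume $\eta\le\epsilon^4$, and put
\[
U=\{\mu:|\mu-\mu^*|\le\epsilon\},\qquad Y(x)=(m(x)-\mu^*)^+.
\]
The constants $C$ and $\rho$ below do not depend on $\epsilon$.

A \emph{control} is a vector $\beta\in\mathcal T^+$ with $|\beta|\le\epsilon/2$. If $|m(x)-\mu^*|\le2\epsilon$, define
\[
P_\beta(x,\cdot)=\bigotimes_v\Big(g_{J_v}(x_v,h_v(x))+\big(\beta-AY(x)\big)_{J_v}\Big).
\]
Otherwise let $P_\beta(x,\cdot)=P(x,\cdot)$. For small $\epsilon$ and $x\in U$, Lemma~\ref{L.Grad} applies to $P_\beta$, with $Dz=-Az^+$. If $\mu^*$ is stable, then $\mathcal T^+=\{0\}$ and $P_\beta=P$.

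\begin{prop}\label{P.Decay}
There is $\rho\in(0,1)$ such that the following holds for all small $\epsilon$. For every control $\beta$ and every $x\in U$, $P_\beta(x,U^c)\le e^{-cn}$. For all controls $\beta_0,\dots,\beta_{t-1}$ and all $f$ with $|f|\le1$,
\[
\max_{x\in U}\|\nabla P_{\beta_0}\cdots P_{\beta_{t-1}}f(x)\|\le C\rho^t\max_{x\in U}\|\nabla f(x)\|+e^{-cn}.
\]
\end{prop}

\begin{proof}
For $x\in U$, Lemma~\ref{L.Step} and Taylor's formula give
\begin{equation}\label{E.Inward}
|P_\beta m(x)-\mu^*|\le|A(m(x)-\mu^*)^-+\beta|+C\epsilon^2\le(1-c)\epsilon.
\end{equation}
The first claim follows from Hoeffding's inequality.

For a constant $\Lambda\ge1$ define a norm on $\mathcal Q^n$ by
\[
\tn G=\min\{|\ell|+\Lambda\|R\|:\ G=\iota\ell+R\}.
\]
It satisfies $c\|G\|\le\tn G\le\Lambda\|G\|$. On $U$ the operator $DF+D$ has norm at most $1/\lambda+C\epsilon$. In the notation of Lemma~\ref{L.Grad},
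\[
|\ell'|+\Lambda\|R'\|\le(1/\lambda+C\epsilon)|\ell|+\big(C+\Lambda(1-\delta)\big)\|R\|+C\Lambda\sqrt\eta\,(|\ell|+\|b\|).
\]
Fix $\Lambda$ so that $C+\Lambda(1-\delta)\le\Lambda(1-\delta/2)$, and use an optimal decomposition of $\E\nabla f(X)$. For some $\rho\in(0,1)$ and all small $\epsilon$, Jensen's inequality yields
\[
\tn{\nabla P_\beta f(x)}\le\rho\big(\E\tn{\nabla f(X)}^2\big)^{1/2},\qquad x\in U.
\]
By the first claim and \eqref{E.Crude}, the right side is at most $\rho\max_{y\in U}\tn{\nabla f(y)}+e^{-cn}$. Since $|P_\beta f|\le1$, we can iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Local}(a)]
Let $x,x'\in U$ and $|f|\le1$. Interpolate linearly, factor by factor, between the product laws $P(x,\cdot)$ and $P(x',\cdot)$. By \eqref{E.Inward} and convexity, the mean frequency of each intermediate law is within $(1-c)\epsilon$ of $\mu^*$. So each of them gives $U^c$ mass at most $e^{-cn}$. By \eqref{E.Product}, \eqref{E.Norms}, \eqref{E.Crude} and Proposition~\ref{P.Decay},
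\[
|P^{t+1}f(x)-P^{t+1}f(x')|\le\max_{y\in U}\|\nabla P^tf(y)\|+e^{-cn}\le Cn\rho^t+2e^{-cn}.\qedhere
\]
\end{proof}

\subsection{Escape from an unstable equilibrium}

We keep the preceding notation and suppose $\mathcal T^+\ne\{0\}$. We prove Theorem~\ref{T.Local}(b) for the neighborhood
\[
U'=\{\mu\in U:|A(\mu-\mu^*)^+|\le\epsilon/2\}.
\]
For $x\in U'$ the vector $AY(x)$ is a control, and $P(x,\cdot)=P_{AY(x)}(x,\cdot)$.

Define $f_0=PY-AY$, a bounded function with values in $\mathcal T^+$. For a sequence of controls $\beta=(\beta_0,\beta_1,\dots)$ let
\[
f_t(x,\beta)=P_{\beta_0}\cdots P_{\beta_{t-1}}f_0(x).
\]

\begin{lemma}\label{L.Defect}
For $x\in U$, $0\le t\le n$ and $0\le s<t$,
\[
|f_t(x,\beta)|\le C\epsilon^2,\qquad
\|\nabla f_t(x,\beta)\|\le C\epsilon\rho^t+e^{-cn},\qquad
\Big|\frac{\partial f_t(x,\beta)}{\partial\beta_s}\Big|\le C\epsilon\rho^{t-s}+e^{-cn}.
\]
Here gradients are taken in $x$, one coordinate of $\mathcal T^+$ at a time.
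\end{lemma}

\begin{proof}
On $U$, Lemma~\ref{L.Step} gives $|f_0|\le C\epsilon^2$. A coordinate of $Y$ has constant gradient $\iota\ell$. By Lemma~\ref{L.Grad} with $Q=P$ and $R=0$, the corresponding coordinate of $f_0$ has gradient $\iota(DF(m(x))-A)^*\ell$, up to an error of norm $C\sqrt\eta$. Hence $\|\nabla f_0\|\le C\epsilon$ on $U$. The first two bounds now follow from Proposition~\ref{P.Decay}, since the controlled process leaves $U$ by time $n$ with probability at most $ne^{-cn}$.

For the third, differentiate the factor $P_{\beta_s}$ using \eqref{E.Product}. By \eqref{E.Norms}, the result is at most $C$ times the expectation of $\|\nabla P_{\beta_{s+1}}\cdots P_{\beta_{t-1}}f_0\|$ at the position of the controlled process at time $s+1$. Use the second bound on $U$ and \eqref{E.Crude} off $U$.
\end{proof}

For $x\in U$ and $0\le j\le n$, consider the following equations for controls $\beta_0,\dots,\beta_j$:
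\begin{equation}\label{E.Perron}
\beta_j=0,\qquad \beta_t=A^{-1}\beta_{t+1}-f_t(x,\beta)\quad(0\le t<j).
\end{equation}
Since $P_{\beta}Y=\beta+f_0$ on $U$, they say essentially that after the first step the feedback $\beta_t-AY(X_t)$ vanishes on average. By Lemma~\ref{L.Defect}, for small $\epsilon$ the right side of \eqref{E.Perron} maps sequences of controls to sequences of controls. It is a contraction in the maximum norm, with constant at most $1/\lambda+C\epsilon\le1-c$. Let $\beta^j(x)$ be the unique solution, and put
\[
Z_j(x)=\sqrt n\,\big(AY(x)-\beta_0^j(x)\big).
\]
Thus $Z_j(x)/\sqrt n$ measures the push needed to put the process on course to stay near $\mu^*$ for $j$ steps. Its advantage over $Y$ is that its evolution contains no error of order $\eta$, which would swamp the noise.

\begin{lemma}\label{L.Grow}
Let $x\in U'$ and $1\le j\le n$. Let $X$ have law $P(x,\cdot)$, and put $\xi=\sqrt n\,(Y(X)-PY(x))$. There is a random variable $\zeta\ge0$ with $\E\zeta^2\le C\epsilon^2$ such that, on the event $\{X\in U\}$,
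\begin{equation}\label{E.Grow}
|Z_{j-1}(X)|\ge\lambda|Z_j(x)+\xi|-C\epsilon|Z_j(x)|-\zeta.
\end{equation}
\end{lemma}

\begin{proof}
Write $\beta=\beta^j(x)$ and $\tilde\beta=(\beta_1,\dots,\beta_j)$. The equation for $t=0$ in \eqref{E.Perron} reads $\beta_1=A(\beta_0+PY(x)-AY(x))$. Therefore
\begin{equation}\label{E.Exact}
\sqrt n\,(AY(X)-\beta_1)=A(Z_j(x)+\xi).
\end{equation}
The sequence $\tilde\beta$ solves the equations defining $\beta^{j-1}(X)$, except that $f_t(X,\tilde\beta)$ is replaced by $f_{t+1}(x,\beta)$. By the contraction property, on $\{X\in U\}$,
\begin{equation}\label{E.Resolve}
|\beta_0^{j-1}(X)-\beta_1|\le C\sum_{t<j-1}\big|f_t(X,\tilde\beta)-f_{t+1}(x,\beta)\big|.
\end{equation}

Now $f_{t+1}(x,\beta)$ is the mean of $f_t(\cdot,\tilde\beta)$ under $P_{\beta_0}(x,\cdot)$, while $\E f_t(X,\tilde\beta)$ is its mean under $P_{AY(x)}(x,\cdot)$. Interpolate between the two controls. By \eqref{E.Product}, \eqref{E.Crude}, Proposition~\ref{P.Decay} and Lemma~\ref{L.Defect},
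\begin{align*}
\sqrt n\,\big|\E f_t(X,\tilde\beta)-f_{t+1}(x,\beta)\big|&\le(C\epsilon\rho^t+e^{-cn})\,|Z_j(x)|,\\
\sqrt n\,\big\|f_t(X,\tilde\beta)-\E f_t(X,\tilde\beta)\big\|_{L^2}&\le C\epsilon\rho^t+e^{-cn}.
\end{align*}
Take $\zeta=C\sqrt n\sum_{t<j-1}|f_t(X,\tilde\beta)-\E f_t(X,\tilde\beta)|$. Summing these two estimates over $t$ and combining \eqref{E.Exact} with \eqref{E.Resolve} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Local}(b)]
For a constant $z_0\ge1$, let $\Psi_j=1/\max(z_0,|Z_j|)$ on $U$ and $\Psi_j=0$ off $U$. We claim that, if $z_0$ is large and then $\epsilon$ is small,
\begin{equation}\label{E.Super}
P\Psi_{j-1}(x)\le(1-c)\Psi_j(x),\qquad x\in U',\quad 1\le j\le n.
\end{equation}
Write $z=|Z_j(x)|$, fix $\lambda_1\in(1,\lambda)$, and note that $\E|\xi|^2\le C$.

Suppose first that $z\ge z_0$. By \eqref{E.Grow} and Chebyshev's inequality, the event that $X\in U$ and $|Z_{j-1}(X)|<\lambda_1z$ has probability at most $C/z^2$, for all small $\epsilon$. Hence
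\[
\frac{P\Psi_{j-1}(x)}{\Psi_j(x)}\le\frac1{\lambda_1}+\frac z{z_0}\cdot\frac C{z^2}\le\frac1{\lambda_1}+\frac C{z_0^2}.
\]
Fix $z_0$ so that this is less than one.

Suppose next that $z<z_0$. A coordinate of $\xi$ is a sum of independent centered terms of size $O(n^{-1/2})$. Its variance is bounded below, because the corresponding element of $\mathcal Q^K$ is nonzero and every opinion has probability at least $\delta$. By the Berry--Esseen theorem, $|\xi|\ge4z_0+1$ with probability at least some $c_0>0$ that does not depend on $\epsilon$. Take $\epsilon$ so small that $\zeta>1$ has probability at most $c_0/2$, and that $C\epsilon\le1$ in \eqref{E.Grow}. Then with probability at least $c_0/2$, either $X\notin U$ or $|Z_{j-1}(X)|\ge2z_0$. In both cases $\Psi_{j-1}(X)\le1/(2z_0)$. Since always $\Psi_{j-1}\le1/z_0=\Psi_j(x)$, this proves \eqref{E.Super}.

On $U$ we have $\Psi_0\ge1/(C\sqrt n)$. Iterating \eqref{E.Super} from $j=t$ down to $j=1$ gives
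\[
\PP_x(X_0,\dots,X_t\in U')\le C\sqrt n\;\E_x\big[\Psi_0(X_t);\,X_0,\dots,X_{t-1}\in U'\big]\le C\sqrt n\,(1-c)^t.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{T.Phases} and \ref{T.Life}}

Assumption~B enters through the following standard fact.

\begin{lemma}\label{L.Chains}
Let $O$ be an open set containing all equilibria. There are $\gamma>0$ and $N<\infty$ such that every $\gamma$-chain has at most $N$ terms outside $O$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, for each $j$ some $(1/j)$-chain has two terms outside $O$ at distance less than $1/j$ from each other. A limit point of these terms lies outside $O$ and is chain recurrent, by continuity of $F$. This contradicts Assumption~B.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Phases}]
For each equilibrium take a neighborhood as in Theorem~\ref{T.Local}, and let $U_i$ be the one for $\mu^i$. Take them disjoint, and so small that the image of each under $F$ is at positive distance from the others. Apply Lemma~\ref{L.Chains} to the union of their interiors. Decrease $\gamma$ so that no $\gamma$-chain passes from one neighborhood to another in a single step. Choose $\eta_0$ small enough for Theorem~\ref{T.Local} at every equilibrium, and for the last statement of Lemma~\ref{L.Step}.

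Pick a configuration $x^i\in U_i$ and define $\Pi_i=P^n(x^i,\cdot)$. The confinement statement in (b) follows from Theorem~\ref{T.Local}(a) by a union bound, after decreasing $c$. Let $x\in U_i$, $t\le e^{cn}$ and $s=\min(t,n)$. Up to exponentially small errors, both $P^t(x,\cdot)$ and $\Pi_i$ are mixtures of the laws $P^s(y,\cdot)$ with $y\in U_i$. So the rest of (b) follows from Theorem~\ref{T.Local}(a).

For (a), first let $t\le n$ and $s=\lfloor t/2\rfloor$. Except with probability $ne^{-cn}$, the sequence $m(X_0),\dots,m(X_s)$ is a $\gamma$-chain. If this chain avoids $\bigcup_iU_i$, then it has at least $(s+1-N)/(N+1)$ consecutive terms in the neighborhood of a single unstable equilibrium. By Theorem~\ref{T.Local}(b) and a union bound over the start of this run, that has probability at most $Cn^{3/2}e^{-ct}$. Hence $X_s\in\bigcup_iU_i$ except with probability $Cn^{3/2}e^{-ct}+e^{-cn}$. In particular $k\ge1$. Applying (b) to the remaining $t-s$ steps proves \eqref{E.Main}. For $t>n$, condition on $X_{t-n}$.

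If $k=1$, then (a) bounds the mixing time by $C\log n$. If $k\ge2$, then by (b) the laws of the processes started in $U_1$ and in $U_2$ are nearly singular up to time $e^{cn}$. The statement about the dSBM is Proposition~\ref{P.Network}.
\end{proof}

For the rest of the section the networks are $\eta_n$-uniform with $\eta_n\to0$. We have $|F(\mu)-\mu^i|\le(1-c)|\mu-\mu^i|$ on the ball $U_i$, in the norm chosen at $\mu^i$. It follows that $V(\mu,\mu^i)=0$ on $U_i$. It also follows that a step leaving $U_i$ has cost bounded below, so $V_i>0$. By Lemma~\ref{L.Step}, every fixed ball $O_i\subset U_i$ centered at $\mu^i$ is reached from $U_i$ in a bounded number of steps, and is not left before time $n$, except with exponentially small probability. Together with Theorem~\ref{T.Phases}(a), this gives
\begin{equation}\label{E.Return}
\Pi_i(O_i^c)\le e^{-cn},\qquad \max_xP^n\Big(x,\big(\textstyle\bigcup_iO_i\big)^c\Big)\le e^{-cn}.
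\end{equation}

\begin{lemma}\label{L.Cost}
Fix $L\ge1$, an index $j$, and a ball $O_j$ as above. Uniformly in $x$,
\begin{align*}
P^n(x,O_j)&\ge e^{-n(V(m(x),\mu^j)+o(1))},\\
\PP_x(X_t\in U_j\text{ for some }t\le Ln)&\le e^{-n(V(m(x),\mu^j)-o(1))}.
\end{align*}
\end{lemma}

\begin{proof}
Under $\bar P$, vertices with the same label and opinion update independently with the same law. Stirling's formula for the resulting multinomials and Lemma~\ref{L.Step} give
\begin{equation}\label{E.Types}
\PP_x(m(X_1)=\nu)=e^{-n(I(m(x),\nu)+o(1))},
\end{equation}
uniformly in $x$ and in the polynomially many possible frequency vectors $\nu$.

Fix $\alpha>0$. By continuity of $I$ and compactness, every $\mu$ is joined to $\mu^j$ by a path of uniformly bounded length and cost at most $V(\mu,\mu^j)+\alpha$. Round the path to possible frequency vectors and apply \eqref{E.Types}. After following it, the process stays in $O_j$ until time $n$ with probability $1-o(1)$. This proves the lower bound.

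For the upper bound, surround all the equilibria, stable or not, by small disjoint balls such that $I(\mu,\nu)\le\alpha$ whenever $\mu$ and $\nu$ lie in the same ball. Take $\gamma$ and $N$ from Lemma~\ref{L.Chains}, with $\gamma$ so small that no step of a $\gamma$-chain joins two different balls. Call a step of the process \emph{idle} if it begins and ends in the same ball, and a \emph{jump} if $|m(X_{t+1})-F(m(X_t))|>\gamma$.

The probability of at least $N'$ jumps in $Ln$ steps is at most $(Lne^{-cn})^{N'}$. For a large constant $N'$ this is less than $e^{-n\max I}$, which is negligible because $V\le\max I$. With fewer jumps, at most $N'+2NN'$ steps are not idle. There are polynomially many possible lists of the times and endpoints of these steps. By \eqref{E.Types} and the Markov property, a list of total cost $\Sigma$ occurs with probability at most $e^{-n(\Sigma-o(1))}$.

Consider a path of frequencies that ends in $U_j$. Whenever it meets a ball, shortcut it by one step to its last point in that ball. The new path consists of non-idle steps of the old one and at most one further step for each equilibrium. Since $V(\cdot,\mu^j)=0$ on $U_j$, we get $\Sigma\ge V(m(x),\mu^j)-C\alpha$. Let $\alpha\to0$.
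\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Life}]
Fix $\alpha>0$. The function $V(\cdot,\mu^j)$ is continuous because $I$ is uniformly continuous. So we can choose the balls $O_i$ with $|V(\mu,\mu^j)-V_{ij}|\le\alpha$ for all $\mu\in O_i$ and all $j$. Let $O=\bigcup_iO_i$, and call a multiple of $n$ at which the process is in $O$ a \emph{return}. By \eqref{E.Return}, the time between consecutive returns exceeds $Ln$ with probability at most $e^{-cLn}$. Fix an integer $L$ with $cL>\max I$.

Let $x\in O_i$ and $j\ne i$. By Lemma~\ref{L.Cost}, for large $n$,
\begin{equation}\label{E.Rates}
\begin{split}
e^{-n(V_{ij}+2\alpha)}&\le\PP_x(\text{the next return is in }O_j)\\
&\le\PP_x(U_j\text{ is hit by the next return})\le e^{-n(V_{ij}-2\alpha)}.
\end{split}
\end{equation}

(a) Started in $U_i$, the process is in $O_i$ at time $n$ without having left $U_i$, with probability $1-o(1)$. The upper bound in \eqref{E.Rates} and a union bound then give $\tau_i\ge e^{n(V_i-3\alpha)}$ with probability $1-o(1)$. Conversely, by \eqref{E.Return} and Lemma~\ref{L.Cost}, from any state the set $\bigcup_{j\ne i}U_j$ is hit within $2n$ steps with probability at least $\frac12e^{-n(V_i+2\alpha)}$. Hence $n^{-1}\log\tau_i\to V_i$ in probability.

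Let $\psi(t)=\PP_{x^i}(\tau_i>t)$. By Theorem~\ref{T.Phases}(b), applied at time $n$, we have $\PP_x(\tau_i>t)=\psi(t)+o(1)$ uniformly in $x\in U_i$ and $t$. Also $\PP_{x^i}(\tau_i>t,\ X_t\notin U_i)=o(1)$ uniformly in $t$, by Theorem~\ref{T.Phases}(b) for $t<n$ and by \eqref{E.Return} for $t\ge n$. The Markov property gives
\[
\psi(t+s)=\psi(t)\psi(s)+o(1)\quad\text{uniformly in }s\text{ and }t.
\]
Let $T_n$ be the first $t$ with $\psi(t)\le1/e$. Then $n^{-1}\log T_n\to V_i$, and $\psi(T_n)\to1/e$ because $\psi(1)\to1$. It follows that $\psi(\lfloor aT_n\rfloor)\to e^{-a}$ for rational $a>0$, and by monotonicity for all $a>0$.

(b) The process observed at its returns has stationary law $\Pi_\infty(\cdot\mid O)$. Let $q_{ij}$ be the probability that the next return is in $O_j$, starting from $\Pi_\infty(\cdot\mid O_i)$. The vector $(\Pi_\infty(O_i\mid O))_i$ is stationary for the matrix $(q_{ij})$, whose off-diagonal entries satisfy the bounds in \eqref{E.Rates}. By the Markov chain tree theorem \cite[Chapter 6]{FW}, its $i$th entry is proportional to
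\[
\sum_{\mathfrak t}\prod_{(j\to j')\in\mathfrak t}q_{jj'},
\]
where the sum is over spanning trees directed towards $i$. Since $\Pi_\infty(O)\to1$ by \eqref{E.Return},
\[
\big|n^{-1}\log\Pi_\infty(O_i)+W_i-\min_jW_j\big|\le4k\alpha+o(1).
\]
Moreover $P^n(x,O_i)\ge1/2$ for $x\in U_i$, so stationarity gives $\Pi_\infty(O_i)\le\Pi_\infty(U_i)\le2\Pi_\infty(O_i)$. Letting $\alpha\to0$ proves the first claim.

By Theorem~\ref{T.Phases}(a), $\Pi_\infty$ is within $e^{-cn}$ of a mixture of the phases. If the minimizer $i_*$ is unique, the first claim forces the weight of $\Pi_{i_*}$ to tend to one. The convergence of the frequencies follows from \eqref{E.Return}.
\end{proof}

\end{document}
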